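\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\epsilon}
\newcommand{\OPT}{\mathrm{OPT}}

\title{Fully Dynamic $k$-Center Clustering in Doubling Metrics, Simplified}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Goranci, Henzinger, Leniowski, Schulz and Svozil showed that in a metric of doubling dimension $\kappa$ and aspect ratio $\Delta$, a $(2+\eps)$-approximate $k$-center clustering can be maintained under insertions and deletions in time independent of $k$. Their algorithm runs many navigating nets in parallel and relies on the update procedures of Krauthgamer and Lee.

We give a short, self-contained proof. It uses one tree, in which an update only adds or removes a path, and one greedy net per radius. Queries take constant time. Updates take $\eps^{-O(\kappa)}\log\Delta$ deterministic worst-case time, or $2^{O(\kappa)}\log\Delta\cdot\eps^{-1}\ln\eps^{-1}$ expected amortized time if centers are chosen at random. These bounds improve on those stated in the conference version and in the preprint of the original paper, respectively. We also show that no deterministic algorithm maintains the centers within the second bound unless $\mathrm{P}=\mathrm{NP}$.
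\end{abstract}

\section{Introduction}

Clustering summarizes a large data set by a few groups of similar points. In \emph{$k$-center clustering} the summary consists of at most $k$ of the points, called \emph{centers}, and its \emph{cost} is the largest distance from a point to its nearest center. Greedy algorithms come within a factor $2$ of the optimal cost~\cite{G85,HS86}, and any better factor is NP-hard to achieve~\cite{HN79}.

When the data changes, one would like to repair the clustering rather than recompute it. A \emph{fully dynamic} algorithm does so under insertions and deletions of points. It also answers two queries: whether a given point is a center, and which center serves it. For general metrics, Chan et al.~\cite{CGS18} and Bateni et al.~\cite{B23} maintain a $(2+\eps)$-approximation, and the latter show that $\Omega(k)$ update time is necessary.

Goranci et al.~\cite{GHLSS19} removed the dependence on $k$ for metrics of small doubling dimension $\kappa$. Their main theorem gives a $(2+\eps)$-approximation, query times $O(1)$ and $O(\log\Delta)$, and update time
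\begin{equation}\label{eq:preprint}
2^{O(\kappa)}\log\Delta\log\log\Delta\cdot\eps^{-1}\ln\eps^{-1},
\end{equation}
where $\Delta$ is the aspect ratio. The dependence on $\eps$ needs care. The analysis takes from~\cite{KL04} a bound of $2^{O(\kappa)}$ on the length of a navigation list. That bound concerns scales with ratio $2$, whereas the algorithm uses ratio $2/\eps$. The update time of the conference version~\cite{GHLSS21}, as recorded in~\cite{GG23,PPP23}, is
\begin{equation}\label{eq:conference}
(2/\eps)^{O(\kappa)}\log\Delta\log\log\Delta\cdot\ln\eps^{-1}.
\end{equation}
The two bounds agree for constant $\eps$. In this paper we obtain both from one elementary construction, without the factor $\log\log\Delta$ and with faster queries.

\begin{theorem}\label{thm:main}
Let $0<\eps\le 1/2$. Under insertions and deletions of points from a metric space of doubling dimension $\kappa$, one can maintain at most $k$ centers whose cost is always at most $2+\eps$ times the optimum. Deciding whether a point is a center and reporting its center take $O(1)$ worst-case time. Updates can be performed
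\begin{enumerate}
\item[(a)] deterministically, in $\eps^{-O(\kappa)}\log\Delta$ worst-case time, or
\item[(b)] in $2^{O(\kappa)}\log\Delta\cdot\eps^{-1}\ln\eps^{-1}$ expected amortized time, for any update sequence fixed in advance.
\end{enumerate}
\end{theorem}

Part (a) meets~\eqref{eq:conference} and is deterministic, like the original algorithm. Part (b) meets~\eqref{eq:preprint} for every $\eps$, but it is randomized and amortized. We do not meet~\eqref{eq:preprint} deterministically for every $\eps$, and the next theorem shows that this is impossible unless $\mathrm{P}=\mathrm{NP}$. It plays no part in the proof of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:lower}
Suppose that for some constant $a$ and some function $f$, a deterministic algorithm maintains a $(2+\eps)$-approximate set of centers, for every $\eps$ and $\kappa$, in amortized update time $2^{a\kappa}f(\eps,\Delta)$. Then $\mathrm{P}=\mathrm{NP}$.
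\end{theorem}

\paragraph*{Related work.}
The closest later results are those of Pellizzoni et al.~\cite{PPP23} and Gan and Golin~\cite{GG23}. They keep a single cover tree or navigating net, restructure it after deletions, and compute the centers when a query arrives. Their updates do not depend on $\eps$, but their query times grow with $k$, so these results do not imply Theorem~\ref{thm:main}. For recent progress on worst-case guarantees in general metrics, see~\cite{GS26}.

\paragraph*{Technical overview.}
By the threshold method of Hochbaum and Shmoys~\cite{HS86}, it suffices to keep an $r$-net for geometrically spaced radii $r$. As in~\cite{GHLSS19}, this net need only cover a sparse subset that approximates the input to within $\eps r$. In~\cite{GHLSS19} the subset is itself a net of a smaller radius. The nets therefore form $O(\eps^{-1}\ln\eps^{-1})$ hierarchies, and a deletion triggers promotions that travel up each of them. This is the difficult step, and it is delegated to~\cite{KL04}.

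We avoid this step by making the nets independent of each other. A single tree partitions the points into cells at every scale, and each sparse subset takes one point per cell of a suitable level. A tree node stays where it was created, even if the point there is deleted, so the tree never needs repair. An update now adds at most one point to each subset and removes at most one. When a center is removed, its few clients are reassigned greedily. This proves (a). For (b) we change only the reassignment rule.

Several ingredients are borrowed. Our insertion procedure is that of cover trees~\cite{BKL06}, neighbor lists appear in~\cite{GGN06,HM06}, and Cole and Gottlieb~\cite{CG06} leave deleted points in a net hierarchy. Random reclustering is used in~\cite{CGS18}. The idea that a choice from a large pool may evict choices from smaller pools comes from dynamic matching~\cite{BGS11,S16,BB25}. The adversary in Theorem~\ref{thm:lower} deletes frequently examined points, following~\cite{B23}. We combine it with the reduction from dominating set~\cite{HN79}.

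\section{Preliminaries}

Points come from a metric space $(X,d)$, and $B(x,r)$ is the closed ball of radius $r$ around $x$. The current point set $M$ is initially empty. A solution is a set $C\subseteq M$ with $|C|\le k$. Its cost is $\max_{x\in M}d(x,C)$, and $\OPT$ is the least cost of a solution.

We work in the distance-oracle model of~\cite{B23}. The algorithm sees the metric only by evaluating, in constant time, the distance between two points inserted so far, whether or not they have since been deleted. It is given $\kappa\ge1$ and bounds $d_{\min},d_{\max}$ on the distances between distinct inserted points. (Our tree uses the deleted points and the given bounds, while navigating nets can do without them.) Let $\Delta=d_{\max}/d_{\min}\ge2$. To \emph{maintain} a set of centers means that after each update it can be read off without further distance evaluations, as is the case here and in~\cite{GHLSS19}.

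\begin{definition}[Doubling Dimension]
The space $(X,d)$ has doubling dimension at most $\kappa$ if every ball is contained in the union of at most $2^\kappa$ balls of half its radius.
\end{definition}

A set is \emph{$s$-separated} if its pairwise distances exceed $s$. An \emph{$r$-net} of $S$ is an $r$-separated subset of $S$ that has a point within distance $r$ of every point of $S$.

\begin{lemma}\label{lem:pack}
For $R\ge s>0$, an $s$-separated set in a ball of radius $R$ has at most $(4R/s)^\kappa$ points.
\end{lemma}
\begin{proof}
Halving the radius $\lceil\log_2(2R/s)\rceil$ times covers the ball by at most $(4R/s)^\kappa$ balls of radius at most $s/2$. Each contains at most one point of the set.
\end{proof}

\section{Fully dynamic \texorpdfstring{$k$}{k}-center clustering using a single tree}

In this section we prove Theorem~\ref{thm:main}. We scale distances so that $d_{\min}=2$ and $d_{\max}=2\Delta$.

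\paragraph*{The tree.}
We keep a rooted tree with levels $0,\dots,L$, where $L=\lceil\log_2 4\Delta\rceil$. The root is on level $L$. All leaves are on level $0$, and they are the points of $M$. Each node is placed at a point that was inserted at some time, and distances between nodes refer to these points. There are two invariants:
\begin{enumerate}
\item (separating) the nodes on level $i$ are $2^i$-separated;
\item (covering) a node on level $i$ is within distance $2^i$ of each of its children.
\end{enumerate}
The \emph{cell} of a node is the set of leaves in its subtree. By the covering invariant, the cell of a level-$i$ node lies within distance $2^{i+1}$ of that node. Two level-$i$ nodes, possibly equal, are \emph{neighbors} if their distance is at most $5\cdot2^i$. By Lemma~\ref{lem:pack}, a node has $2^{O(\kappa)}$ children and neighbors.

Each node stores its children, its neighbors, and its cell in order of insertion. Each point stores an array of its ancestors. All lists are doubly linked and cross-referenced, so an entry can be removed in constant time.

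\begin{lemma}\label{lem:tree}
The tree can be updated deterministically in $2^{O(\kappa)}\log\Delta$ worst-case time, in such a way that the ancestors of a point never change while it is in $M$.
\end{lemma}
\begin{proof}
To delete $x$, remove it from the cells of its ancestors. Discard the nodes whose cells become empty, and unlink them from their parents and neighbors. This cannot violate either invariant.

To insert $x$ into an empty tree, create a path on levels $L,\dots,0$ with all nodes placed at $x$. Otherwise let $Z_i$ be the set of level-$i$ nodes within distance $5\cdot2^i$ of $x$. It has size $2^{O(\kappa)}$, and $Z_L$ consists of the root. The parent of a node in $Z_i$ is within distance $5\cdot2^i+2^{i+1}\le5\cdot2^{i+1}$ of $x$. So we find each $Z_i$ by scanning the children of $Z_{i+1}$.

Let $j$ be the lowest level that has a node $u$ with $d(x,u)\le2^j$. The root qualifies and no leaf does, so $1\le j\le L$. Attach to $u$ a path on levels $j-1,\dots,0$ with all nodes placed at $x$. Covering holds by the choice of $u$, and separation holds by the minimality of $j$. Link the new level-$i$ node with its neighbors, which are itself and $Z_i$, and append $x$ to the cells of its ancestors.
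\end{proof}

\subsection{Nets of representatives}

Let $\delta=\eps/5$, and let $\Gamma$ be the set of powers of $1+\delta$ in $[1,4\Delta]$. Thus $|\Gamma|=O(\eps^{-1}\log\Delta)$. The \emph{representative} of a cell is its oldest point. For $r\in\Gamma$, let $S_r\subseteq M$ be the set of representatives of the cells on level
\[
j(r)=\max\{0,\lfloor\log_2(\delta r/4)\rfloor\}.
\]
An update of $M$ changes one cell per level. It therefore removes at most one point from $S_r$ and adds at most one.

\begin{lemma}\label{lem:rep}
Every point of $M$ is within distance $\delta r$ of the representative of its level-$j(r)$ cell. Every ball of radius $r$ contains at most $m:=(64/\delta)^\kappa$ points of $S_r$.
\end{lemma}
\begin{proof}
Either $j(r)=0$ or $2^{j(r)+1}\le\delta r/2$. In both cases a cell on this level lies within distance $\delta r/2$ of its node, which gives the first claim. The nodes whose representatives lie in $B(x,r)$ therefore lie in $B(x,2r)$. They are $(\delta r/8)$-separated because $2^{j(r)}\ge\delta r/8$, and Lemma~\ref{lem:pack} applies.
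\end{proof}

For each $r\in\Gamma$ we keep an arbitrary $r$-net $C_r$ of $S_r$, and assign every point of $S_r$ to a center in $C_r$ within distance $r$. Let $r^*$ be the smallest radius with $|C_{r^*}|\le k$. It exists because the largest radius exceeds $d_{\max}$. Our solution is $C_{r^*}$, and a point of $M$ is served by the center of its representative in $S_{r^*}$.

\begin{lemma}\label{lem:approx}
Every point of $M$ is within distance $(2+\eps)\OPT$ of the center that serves it.
\end{lemma}
\begin{proof}
If $r^*=1$, then $C_1=S_1=M$ and every point serves itself. Otherwise the net for radius $r^*/(1+\delta)$ has more than $k$ points. Two of them share a center in an optimal solution, so $r^*/(1+\delta)<2\,\OPT$. By Lemma~\ref{lem:rep}, the distance from a point to its center is at most
\[
(1+\delta)r^*<2(1+\delta)^2\,\OPT\le(2+\eps)\OPT.\qedhere
\]
\end{proof}

\subsection{Maintaining the nets deterministically}

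\paragraph*{Data structure.}
The following is stored separately for each $r\in\Gamma$. A counter holds $|C_r|$. Every point of $S_r$ has a pointer to its center. Every center has a list of the points assigned to it, including itself, which we call its \emph{cluster}. Finally, every node on level $i=\lceil\log_2r\rceil$ lists the centers in its cell.

These lists let us find all centers within distance $r$ of a point $y\in M$ in $2^{O(\kappa)}$ time. Indeed, if $d(y,c)\le r$, then the level-$i$ ancestors of $y$ and $c$ are within distance $2^{i+1}+r+2^{i+1}\le5\cdot2^i$ of each other. So it suffices to scan the lists at the neighbors of the ancestor of $y$. Each list has length $2^{O(\kappa)}$ by Lemma~\ref{lem:pack}, since $2^{i+1}<4r$. We call this scan a \emph{lookup}.

\paragraph*{Handling updates and queries.}
On an update we process the removals from the sets $S_r$, then update the tree, and then process the additions. A point removed from $S_r$ leaves its cluster. If it is a center, it also leaves $C_r$, and the rest of its cluster become \emph{orphans}. A point added to $S_r$ is an orphan too. After each removal or addition, we restore the $r$-net by the following rule.
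\begin{quote}
Each orphan in turn joins a center within distance $r$ if there is one, and becomes a center otherwise.
\end{quote}
At the end of the update we recompute $r^*$ by scanning the counters.

To report the center of $x$, take its level-$j(r^*)$ ancestor, then the first point of that cell, and then that point's center in $C_{r^*}$. The point $x$ is a center exactly when the answer is $x$. Both queries take $O(1)$ time.

Apart from placing the orphans, an update costs $2^{O(\kappa)}\log\Delta+O(|\Gamma|)$. By Lemma~\ref{lem:rep}, a removal or addition creates at most $m$ orphans, and each needs one lookup. The update time is therefore $2^{O(\kappa)}m|\Gamma|=\eps^{-O(\kappa)}\log\Delta$. Together with Lemma~\ref{lem:approx}, this proves Theorem~\ref{thm:main}(a).

\subsection{Maintaining the nets with random centers}

We now change the rule for placing orphans, so that the factor $m$ becomes $\log m$. Fix $r\in\Gamma$ and let $D=8^\kappa$. By Lemma~\ref{lem:pack}, a ball of radius $2r$ contains at most $D$ centers at any one time.

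Orphans come in \emph{groups}. A group is either a newly added point or the remaining cluster of a former center, so it lies in a ball of radius $r$. Each center $c$ receives a fixed \emph{weight} $w(c)$ when it is created. As long as a group is waiting, we take one, call it $U$, and repeat the following steps until $U$ is empty.
\begin{enumerate}
\item If a center of weight at least $|U|/(4D)$ is within distance $r$ of some point of $U$, let $c$ be such a center.
\item Otherwise \emph{draw} $c$ uniformly at random from $U$. \emph{Evict} every center within distance $r$ of $c$: it leaves $C_r$, and its whole cluster becomes a waiting group. Make $c$ a center of weight $|U|$.
\item In either case, \emph{move} the points of $U\cap B(c,r)$ from $U$ to the cluster of $c$.
\end{enumerate}
The centers stay $r$-separated, so they form an $r$-net once no orphan is left. All weights lie in $[1,m]$.

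The changes to $S_r$ depend only on the tree, and hence not on the random choices. So fix a sequence of $N$ additions and some removals, and extend it so that every point is eventually removed. We regard each addition as a new point and each draw as a new center. Let $W$ be the total weight of all centers drawn.

\begin{lemma}\label{lem:weight}
Every update terminates, and $\mathbb{E}[W]\le4DN$.
\end{lemma}
\begin{proof}
A draw from $U$ evicts at most $D$ centers. Each has weight below $|U|/(4D)$, because Step~1 failed. So at all times the evicted centers account for at most a quarter of the weight drawn. Each point gives at most one center that has not been evicted, so the weight drawn never exceeds $4Nm/3$. This bounds the number of draws, and hence of groups. Every iteration shrinks its group, so termination follows.

For a center $c$ drawn from $U$, let $t(c)$ count the points of $U$ that are removed from $S_r$ no later than $c$. The order of removals is fixed. Hence, conditioned on everything before the draw, $t(c)$ is uniform in $\{1,\dots,w(c)\}$. Summing over the draws gives $\mathbb{E}[\sum_c t(c)]\ge\mathbb{E}[W]/2$.

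The evicted centers contribute at most $W/4$ to $\sum_c t(c)$. If $c$ is never evicted, then each point counted by $t(c)$ is within distance $2r$ of $c$, and $c$ is a center just before that point is removed. A point is therefore counted by at most $D$ such centers. Thus $\mathbb{E}[W]/2\le\mathbb{E}[W]/4+DN$.
\end{proof}

\begin{lemma}\label{lem:time}
The total time spent on placing orphans is $2^{O(\kappa)}(N+W)\log m$.
\end{lemma}
\begin{proof}
We first show that the time is $2^{O(\kappa)}$ per move of a point. After Step~3 uses $c$, no point left in $U$ is within distance $r$ of $c$. So $c$ is neither used again nor evicted while this group is processed. The centers used for the group thus coexist in a ball of radius $2r$, and there are at most $D$ iterations. Each needs at most one lookup per point of the group, and every point of the group is moved once.

It remains to count the moves. Call a move \emph{rising} if the point's new center is at least twice as heavy as its previous one. A point makes at most $\log_2m$ rising moves in a row. Consider the group left by a center $c'$. An iteration that starts with $|U|\ge8Dw(c')$ uses a center of weight at least $|U|/(4D)\ge2w(c')$. So at most $8Dw(c')$ moves out of this group are not rising. Including the first move of each point, at most $N+8DW$ moves are not rising. Hence there are at most $(N+8DW)(1+\log_2m)$ moves in all.
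\end{proof}

We have $\log m=O(\kappa\ln\eps^{-1})$, and $N$ is at most the number of updates. By the two lemmas, each radius costs $2^{O(\kappa)}\ln\eps^{-1}$ expected amortized time per update. Summing over $\Gamma$ proves Theorem~\ref{thm:main}(b).

\section{A lower bound for deterministic algorithms}

In this section we prove Theorem~\ref{thm:lower}. Let $G$ be a graph on $n$ vertices and let $k\le n+1$. Using the assumed algorithm, we compute in polynomial time a set of at most $k$ vertices that dominates $G$ whenever $G$ has a dominating set of size $k-1$. Trying every $k$ then gives a dominating set that exceeds the minimum size by at most one. On two disjoint copies of a graph, such a set is minimum in one of the copies. Finding a minimum dominating set is NP-hard~\cite{GJ79}, so the theorem follows.

\paragraph*{The metrics.}
We may assume that $a$ is a positive integer. Fix the constants $q=2^{6a+4}$, $\eta=1/q$, $\eps=\eta/2$ and $\Delta=3q$, and let $h=\lceil\log_2n\rceil$. Replace each vertex $u$ by a \emph{block} $X_u$ of $\beta=q^h$ points, namely a copy of $\{\eta,2\eta,\dots,1\}^h$ with the $\ell_\infty$ distance. Distances inside a block lie in $[\eta,1)$.

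A pair of points from different blocks has \emph{type} $1$ if the two vertices are adjacent, and type $2$ otherwise. Each such pair will be either \emph{short}, with distance equal to its type, or \emph{long}, with distance larger by $\eta$. A triangle with two points in one block satisfies the triangle inequality, since their distances to an outside point are at least $1$ and differ by at most $\eta$. So we obtain a metric as long as no triangle has sides $1,1,2+\eta$.

Every such metric has distances in $[\eta,3]$. A ball of radius $R$ meets each block within a cube of side $2R$, which splits into $4^h$ cubes of side $R/2$. So $n4^h\le2^{3h}$ balls of radius $R/2$ cover it, and we can take $\kappa=3h$. The amortized update time is then at most an integer $T=O(2^{3ah})$. Let $H=(4n+2)T$. Since $kH^2=O(2^{(6a+3)h})$, we have $\beta/2>3kH^2$ for all large $n$. Smaller graphs are solved by brute force.

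\paragraph*{The update sequence.}
Call a point \emph{worn} once it has taken part in more than $H$ distance evaluations, counting the current one. When a pair from different blocks is first evaluated, we declare it long if it has type $1$ and contains a worn point, and short otherwise. These answers always extend to a metric, by making all undecided pairs short. So the algorithm obeys its time bound.

Insert all $n\beta$ points. Then, while $M$ contains a worn point, delete one. After $t$ deletions, counting evaluations gives $tH\le2(n\beta+t)T$, that is, $t\le\beta/2$. So the process ends in polynomial time. Every block then has at least $\beta/2$ points in $M$, and none of them is worn. Let $C$ be the final set of centers. We output the vertices whose blocks meet $C$.

\paragraph*{Correctness.}
Suppose that $G$ has a dominating set $A$ of size $k-1$, but the output does not dominate some vertex $v$. Then all pairs between $X_v$ and $C$ have type $2$. Let $F$ be the graph of evaluated pairs at distance $1$, on all points including the deleted ones. Its degrees are at most $H$, because a worn point gains no edges.

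Choose $b\in X_v\cap M$ that was evaluated against no center and shares an $F$-neighbor with no center. This is possible because each center excludes at most $H+H^2$ points. For each $u\in A$, choose $z_u\in X_u\cap M$ outside $C\cup\{b\}$ that was not evaluated against $b$. Here at most $k+1+H$ points are excluded. Now decide the remaining pairs:
\begin{itemize}
\item an undecided pair of type $2$ is long exactly if it is $\{b,c\}$ with $c\in C$;
\item an undecided pair of type $1$ is short exactly if it is $\{z_u,y\}$ with $u\in A$ and $y\ne b$.
\end{itemize}
A triangle with sides $1,1,2+\eta$ would consist of $b$, a center $c$, and a point $y$ at distance $1$ from both. The pair $\{b,y\}$ must then have been evaluated, so $y$ is none of the $z_u$. Neither is $c$, so $\{y,c\}$ was evaluated as well. Then $y$ is a common $F$-neighbor of $b$ and $c$, contrary to the choice of $b$. We have therefore defined a metric.

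On this metric and the same updates, the deterministic algorithm again ends with $C$, whose cost is at least $d(b,C)=2+\eta$. On the other hand, all evaluated pairs of type $1$ within $M$ are short, as no point of $M$ is worn. Since $A$ is dominating, every point of $M\setminus\{b\}$ is within distance $1$ of some $z_u$. The $k$ centers $\{b\}\cup\{z_u:u\in A\}$ show that $\OPT\le1$. This contradicts the ratio $2+\eps$ and proves Theorem~\ref{thm:lower}.

\section{Conclusion}

A $(2+\eps)$-approximate $k$-center clustering in a doubling metric can be maintained without ever repairing a hierarchy of nets. It is enough to keep one tree whose nodes never move, together with an independent net for each radius. Greedy reassignment gives a deterministic worst-case bound, and random reassignment makes the dependence on $1/\eps$ nearly linear. We leave open whether the latter bound can also be achieved for each individual update.

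\end{document}
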